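# A complete classification of non-Abelian superfluid transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all constitutive relations of a relativistic superfluid that obey the offshell second law, for any compact symmetry $G$ broken to a subgroup $H$, in any dimension and to all orders in derivatives. We prove that the list is complete and determine its redundancies. Hydrostatic transport that comes neither from anomalies nor from a free energy density is classified by the equivariant cohomology of the space of thermodynamic states. It is governed by $H$ and cannot be taken over from the normal fluid, as had been assumed. For $SU(2)\to U(1)$ in four dimensions this gives a new term, by which Skyrmion lines carry heat and vorticity corrects the Josephson equation. We allow the leading dissipative coefficients to be degenerate, and show that new constraints then arise at higher orders.

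---

Hydrodynamics describes a thermal system at long wavelengths through constitutive relations for its conserved currents. In a *superfluid* these also involve the Goldstone modes of a broken symmetry. They are restricted by the local second law [1], whose equality constraints agree with those of an equilibrium partition function [2,3]. For ordinary fluids the solutions have been organized into classes at all orders [4], and the second law has been derived from an effective action [5]. Parity-odd and anomalous transport in non-Abelian superfluids was studied in [6]. Jain [7] extended the all-order classification to an arbitrary breaking pattern, but two steps in that work are incomplete. The hydrostatic vectors (Class $\mathrm H_V$) are imported from the normal fluid, on the ground that they cannot depend on the Goldstone modes. The treatment of dissipation inverts the matrix of leading dissipative coefficients, which may be singular.

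In this note we solve the second law without either step. We compute the hydrostatic vectors and find that the imported list can both miss transport and count it twice. The same computation proves that the known list is exhaustive for ordinary fluids with a convex space of states, for which we know of no earlier proof in general dimension. We also allow entropy currents that are not gauge invariant, and determine exactly when a covariant one exists.

## Broken symmetry and the space of states

Let a compact Lie group $G$ be broken to a closed subgroup $H$, and let $\mathfrak g=\mathfrak h\oplus\mathfrak m$ be orthogonal for an invariant inner product "$\cdot$". Ordinary fluids are the case $H=G$. We work in $d\ge2$ spacetime dimensions, use real Lie algebras so that $D=\mathrm d+[A,\,\cdot\,]$, and impose no discrete spacetime symmetry. The fields are a metric $g$, a gauge field $A$ with curvature $F$, the Goldstone field in $G/H$, and $\beta^\mu=u^\mu/T$, $\nu=\mu/T$.

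A gauge transformation moves the Goldstone field to the identity coset. Then $A=\mathcal A+\xi$, where $\mathcal A$ is an $H$ connection and $\xi\in\mathfrak m$ is the superfluid velocity, and only $H$ covariance remains to be imposed. In a rest frame of the fluid, the undifferentiated data are

$$
\phi=\beta^\mu\xi_\mu-\nu_{\mathfrak m},\qquad z=(T,\ \bar\nu=\nu+\phi,\ \zeta), \tag{1}
$$

where $\zeta$ is the spatial part of $\xi$. They transform linearly under

$$
\Gamma=SO(d-1)\times H .
$$

The *space of states* $\mathcal U$ is the open, $\Gamma$-invariant set of values of $z$ on which the transport coefficients are defined. We call an expression *local* if it is covariant and polynomial in finitely many derivatives of the fields, with coefficients smooth for $z\in\mathcal U$ and $\phi$ in a ball around zero. A local top form is a *null Lagrangian* if compactly supported variations leave its integral unchanged. The volume form identifies scalars with $d$-forms, and a vector $V$ with $\iota_V\mathrm{vol}$.

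We will need the Cartan model of equivariant cohomology [8]. A *Cartan form* is a $\Gamma$-invariant polynomial in a curvature $\mathsf F$ and in $\mathsf Dz$, with coefficients smooth on $\mathcal U$. Here $\mathsf F$ and $\mathsf Dz$ are free graded-commuting symbols of degrees two and one. The differential $\mathsf D$ acts as $z\mapsto\mathsf Dz\mapsto\mathsf Fz$ and $\mathsf F\mapsto0$, and its cohomology is $H_\Gamma(\mathcal U)$. Given a connection $\mathsf A$ and a field $z$, a Cartan form becomes a differential form and $\mathsf D$ becomes $\mathrm d$. We use three standard facts.

- $H_\Gamma(\mathcal U)$ is invariant under equivariant homotopy. For an orbit $\Gamma/\Gamma_0$ it is the ring $I(\Gamma_0)$ of invariant polynomials on the Lie algebra of $\Gamma_0$.
- Shifting the connection by a tensor $\kappa$ changes a cocycle by $\mathrm d$ of a local *transgression* form, which vanishes when $\kappa=0$.
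- If $\iota_\delta$ is the derivation $\mathsf F\mapsto\delta\mathsf A$, $\mathsf Dz\mapsto\delta z$, then

$$
\delta w=\iota_\delta\mathsf Dw+\mathrm d\,\iota_\delta w . \tag{2}
$$

Finally, adjoin to $\Gamma$ a $U(1)$ that acts trivially on $\mathcal U$, and call its curvature $f$. The resulting cohomology is

$$
\mathcal H^p=H^p_{\Gamma\times U(1)}(\mathcal U)=\bigoplus_{j\ge0}f^j\,H_\Gamma^{p-2j}(\mathcal U). \tag{3}
$$

## Superfluid dynamics

Constitutive relations are local expressions $\mathcal C=(T^{\mu\nu},J^\mu,K)$ for the stress tensor, the current and the Goldstone equation $K=0$. We take the second law in its offshell form [4,7,9],

$$
\nabla_\mu N^\mu-\mathrm N_{\mathrm H}^\perp=\Phi\cdot\mathcal C+\Delta,\qquad\Delta\ge0, \tag{4}
$$

$$
\Phi=\big(\nabla_{(\mu}\beta_{\nu)},\ \ D_\mu\nu+\beta^\rho F_{\rho\mu},\ \ \phi\big).
$$

Here $N^\mu=J_S^\mu+\beta_\nu T^{\nu\mu}+\nu\cdot J^\mu$, with $J_S^\mu$ the entropy current. The scalar $\Delta$ is local, and $\mathrm N_{\mathrm H}^\perp$ is the contribution of anomalies. To include non-covariant entropy currents, we say that $\mathcal C$ *obeys the second law* if $\Phi\cdot\mathcal C+\mathrm N^\perp_{\mathrm H}+\Delta$ is a null Lagrangian for some local $\Delta\geq0$.

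For anomalies we quote one result ([9] and Section 12 of [4]). In an ordinary fluid with symmetry $G$, eq. (4) has a solution $\mathcal C_{\mathrm A}$ with local $N^\mu$ and $\Delta=0$. With $K=0$ it is also a solution for the superfluid. We subtract it whenever convenient and set $\mathrm N_{\mathrm H}^\perp=0$.

Define $\theta=-Tu_\mu\mathrm dx^\mu$ and $\hat{\mathcal A}=\mathcal A-\nu_{\mathfrak h}\theta$. Near any point we can choose an *adapted gauge*, with $\beta=\partial_t$ and $\mathcal A_t=\nu_{\mathfrak h}$. Then

$$
g=-\frac{\theta^2}{T^2}+h_{ij}\mathrm dx^i\mathrm dx^j,\qquad\theta=\mathrm dt+a,\qquad A=\bar\nu\,\theta+\hat{\mathcal A}+\zeta ,
$$

and since $\nu=A_t-\phi$,

$$
\Phi=\big(\tfrac12\partial_tg,\ \ \partial_tA-D\phi,\ \ \phi\big). \tag{5}
$$

A configuration is *hydrostatic* if $\Phi=0$. By (5), it consists of arbitrary fields $\psi=(h,a,\hat{\mathcal A},z)$ on the $(d-1)$-dimensional *base* with coordinates $x^i$. A local expression is *non-hydrostatic* if it vanishes on all such configurations.

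*An $SU(2)$ superfluid.*—We first exhibit a solution that the classification of [7] misses. Take $d=4$ and $SU(2)\to U(1)$. Identify $\mathfrak g$ with $\mathbb R^3$, the bracket with the cross product, and the Goldstone field with a unit vector $\mathbf n$. The curvature $\mathcal F=\mathrm d\mathcal A$ is 't Hooft's tensor [10],

$$
\mathcal F_{\mu\nu}=\mathbf n\cdot F_{\mu\nu}-\mathbf n\cdot(D_\mu\mathbf n\times D_\nu\mathbf n).
$$

Let $\mathcal B^\mu$ and $\varpi^\mu$ be the vectors corresponding to $u\wedge\mathcal F$ and $u\wedge\mathrm du$, and let $\mu_\parallel=T\nu_{\mathfrak h}=\mathbf n\cdot\mu$. For a constant $c$, take $N=-c\,\theta\wedge\mathrm d\hat{\mathcal A}$. Every top form obeys $\Lambda=\theta\wedge\iota_\beta\Lambda$, so in the adapted gauge

$$
\mathrm dN=c\,\partial_t\theta\wedge\theta\wedge(\mathcal F-2\nu_{\mathfrak h}\mathrm d\theta)+c\,\partial_t\mathcal A\wedge\theta\wedge\mathrm d\theta .
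$$

For $V\perp u$ we have $V^\mu\partial_t\theta_\mu=-Tu^\mu V^\nu\partial_tg_{\mu\nu}$. Since $\mathbf n\cdot\phi=0$, we also have $\partial_t\mathcal A=\mathbf n\cdot(\partial_tA-D\phi)-\phi\cdot D\mathbf n$. Hence (4) holds exactly, with $\Delta=0$ and

$$
\begin{aligned}
T^{\mu\nu}&=2cT^2u^{(\mu}\big(\mathcal B^{\nu)}+2\mu_\parallel\varpi^{\nu)}\big), & J^\mu&=cT^2\varpi^\mu\,\mathbf n,\\
N^\mu&=cT\big(\mathcal B^\mu+\mu_\parallel\varpi^\mu\big), & K&=-cT^2\varpi^\mu D_\mu\mathbf n .
\end{aligned} \tag{6}
$$

This $N^\mu$ is transverse and depends on the Goldstone field. It survives without external fields, because $\mathcal F$ has flux $\pm4\pi$ through a unit Skyrmion line. At rest and at uniform temperature, such a line carries a heat current of magnitude $4\pi|c|T^2$. Added to the dissipative term $K=-\alpha\phi$ of [7], eq. (6) changes the Josephson equation to

$$
u^\mu\xi_\mu=\mu_{\mathfrak m}-\frac{c}{\alpha}T^3\varpi^\mu D_\mu\mathbf n+\cdots .
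$$

We will see that (6) is not a combination of the solutions listed in [7].

## Solving the offshell second law

To evaluate Cartan forms on spacetime we use the hatted connections of [11]. The $U(1)$ connection is $\theta$, so that $f=\mathrm d\theta$, and the $H$ connection is $\hat{\mathcal A}$. The $SO(d-1)$ connection acts on $v\perp u$ as

$$
\hat\nabla_\mu v_\sigma=(\delta_\sigma^\rho+u_\sigma u^\rho)\big(\nabla_\mu v_\rho-\theta_\mu v^\lambda\nabla_{[\lambda}\beta_{\rho]}\big).
$$

On hydrostatic configurations $\hat\nabla$ is the Lie derivative along $\beta$ and the Levi-Civita connection of $h$ in the transverse directions. Every Cartan form is then pulled back from the base. A cocycle $\mathcal P$ of degree $d$ is therefore non-hydrostatic, and by (2) it is a null Lagrangian. We fix representatives for a basis of each summand in (3), and regard $\mathcal H^d$ as their span.

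Write $\Lambda\simeq\Lambda'$ if two scalars differ by the divergence of a non-hydrostatic vector. For non-hydrostatic $\Lambda$, let $\mathcal C[\Lambda]$ be any local solution of $\Phi\cdot\mathcal C[\Lambda]\simeq\Lambda$. Lemma 1 below constructs one by integration by parts.

**Theorem.** *Constitutive relations obey the second law if and only if*

$$
\mathcal C=\mathcal C_{\mathrm A}+\mathcal C[\nabla_\mu(\mathcal N\beta^\mu)]+\mathcal C[\mathcal P]+\overline{\mathfrak D}\Phi-\mathcal C[\Delta], \tag{7}
$$

*where $\mathcal N$ is a local scalar, $\mathcal P\in\mathcal H^d$, $\overline{\mathfrak D}$ is a skew-adjoint differential operator with local coefficients, and $\Delta\geq0$ is a non-hydrostatic scalar. Moreover:*

*(i) Two solutions differ by a term $\overline{\mathfrak D}\Phi$ if and only if $\mathcal P=\mathcal P'$, $\sqrt{-g}\,(\mathcal N-\mathcal N')$ is a null Lagrangian on the base, and $\Delta\simeq\Delta'$. In particular, $\mathcal C$ determines $\mathcal P$.*

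*(ii) Eq. (4) has a solution with local $N^\mu$ if and only if $\mathcal P$ is divisible by $f$.*

The proof rests on two lemmas. The first separates hydrostatic from non-hydrostatic data, and the second finds all closed local forms.

*Independent data.*—The argument here is the Koszul argument familiar from the theory of conservation laws [12].

**Lemma 1.** *(a) Every local form on the base is the hydrostatic value of a local form on spacetime. (b) $\mathcal C[\Lambda]$ exists for every non-hydrostatic $\Lambda$. (c) $\Phi\cdot\mathcal C\simeq0$ if and only if $\mathcal C=\overline{\mathfrak D}\Phi$ with $\overline{\mathfrak D}$ skew-adjoint. (d) A non-hydrostatic $\Delta\ge0$ is of second order in $\Phi$ and its derivatives, and one can take $\mathcal C[\Delta]=\mathfrak D\Phi$ with $\mathfrak D$ self-adjoint.*

*Proof.* Work in the adapted gauge around the point $t=x=0$. The remaining freedom consists of shifts of $t$ by a function of $x$, changes of $x$, and time-independent $H$ transformations. Fix it by imposing $x^ia_i=x^i\hat{\mathcal A}_i=0$ and $h_{ij}x^j=x^i$ on the slice $t=0$. This can be done order by order in $x$. A parameter of degree $k+1$ shifts the totally symmetrized Taylor coefficient of degree $k$ of the corresponding field, and leaves lower degrees alone. Only constant $\Gamma$ transformations survive.

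A local expression is thus a $\Gamma$-equivariant function of the remaining Taylor coefficients, which are unconstrained. These are the spatial Taylor coefficients $y$ of $\psi$ at $t=0$, together with all Taylor coefficients of $\partial_tg$, $\partial_tA$ and $\phi$. Let $\Phi_I$ denote the rest frame components of $\Phi$ and of its symmetrized derivatives, taken with $\nabla$ and $\mathcal A$. Order the variables by the number of derivatives, putting $\phi$ before $g$ and $A$ at each order. By (5), passing from the second set of coefficients to the $\Phi_I$ is a triangular polynomial change of variables with invertible diagonal. So $(y,\Phi_I)$ are independent coordinates. Local expressions on the base are the equivariant functions of $y$, which proves (a).

If $\Lambda(y,0)=0$, Taylor's formula gives

$$
\Lambda=\Phi_I\int_0^1\mathrm ds\,(\partial^I\Lambda)(y,s\Phi),\qquad\partial^I=\partial/\partial\Phi_I .
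$$

The coefficients are local. Moving the derivatives off $\Phi$ produces the divergence of a non-hydrostatic vector, which proves (b).

In (d), $\Phi_I=0$ is a minimum of $\Delta$, so its first derivatives vanish there. Taylor's formula then gives $\Delta=S^{IJ}\Phi_I\Phi_J$ with $S$ symmetric, and integration by parts gives $\mathfrak D$.

For (c), suppose $\Phi\cdot\mathcal C=\nabla_\mu(X^{\mu I}\Phi_I)$. For a test field $\Psi$, define $O^I$ by

$$
O^I\Psi_I=\nabla_\mu(X^{\mu I}\Psi_I)-\Psi\cdot\mathcal C . \tag{8}
$$

Then $O^I\Phi_I=0$, and differentiating gives $O^I=-\Phi_J\partial^IO^J$. The antisymmetric matrix

$$
B^{IJ}=\int_0^1\mathrm ds\,s\,(\partial^JO^I-\partial^IO^J)(y,s\Phi)
$$

therefore obeys $B^{IJ}\Phi_J=\int_0^1\mathrm ds\,\frac{\mathrm d}{\mathrm ds}[sO^I(y,s\Phi)]=O^I$. Define a skew-adjoint operator by $\int\Psi\cdot\overline{\mathfrak D}\Psi'=-\int B^{IJ}\Psi_I\Psi'_J$. Integrating (8) for compactly supported $\Psi$ gives $\mathcal C=\overline{\mathfrak D}\Phi$. Conversely, if $\overline{\mathfrak D}$ is skew-adjoint, $\Phi\cdot\overline{\mathfrak D}\Phi$ is the divergence of a vector of second order in the $\Phi_I$. ∎

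*Closed local forms.*—The next statement is a covariant Poincaré lemma. Versions are known for gauge fields and gravity with linearly transforming matter [12,13], for Riemannian metrics [14], and for a gauged group-valued field [15]. We need matter in an arbitrary invariant open set on which the frame rotations also act, so we give a proof.

**Lemma 2.** *Let a compact group act linearly on $\mathbb R^m$, and on a vector space with an open invariant subset $\mathcal U$. On an $m$-manifold take a coframe $e$, a connection $\mathsf A$ and a $\mathcal U$-valued field $z$. Let $\omega$ be a local $p$-form and $w$ a Cartan cocycle of degree $p+1$, such that*

$$
\mathrm d\omega=w\quad(p<m),\qquad\text{or}\qquad\delta\!\int\omega=\int\iota_\delta w\quad(p=m). \tag{9}
$$

*Then $\omega=\mathrm d\eta+w'$ and $w=\mathsf Dw'$, for a local form $\eta$ and a Cartan form $w'$. The same holds when the rotational part of $\mathsf A$ is a connection built locally from the other fields.*

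Taking $w=0$, closed local forms and null Lagrangians are cocycles up to $\mathrm d\eta$.

*Proof. Step 1: linear fields.* Let $\omega$ be a polynomial, with constant coefficients, in some closed forms $Y^i$ and their derivatives. Let $w$ belong to the free algebra generated by the $\mathrm dx^a$ and the $Y^i$. We claim that (9) implies $w=0$ and $\omega=\mathrm d\eta+w'$, with $w'$ in the free algebra. By polarization we may assume that everything is linear in each $Y^i$. We use induction on the sum of the degrees of the $Y^i$. The case with no fields is trivial.

Write $Y^1=\mathrm dX$ with $X$ unconstrained, and $w=Y^1\wedge v$. Then

$$
\omega-X\wedge v=\mathrm d\eta \tag{10}
$$

for some $\eta$ linear in $X$ and its derivatives. For $p=m$ this is integration by parts. For $p<m$ the left side is closed, and we argue as in [16]. Replace $\partial_a$ by $k_a$ in the terms with the most derivatives on $X$. The result is annihilated by $k\wedge$. By exactness of the Koszul complex below degree $m$, it equals $k\wedge\eta_0(k)$ with $\eta_0$ polynomial. Subtracting $\mathrm d\eta_0$ lowers the number of derivatives on $X$, and repeating gives (10).

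Now restrict $X$ to be a closed form $Y'$, with $Y'=1$ if $X$ is a function. Then $\omega$ vanishes, and (10) becomes $\mathrm d\eta=-Y'\wedge v$. By induction $v=0$, so $w=0$, and the restricted $\eta$ equals $\mathrm d\eta'+Y'\wedge v'$. Extend $\eta'$ linearly to unconstrained $X$. The form $\eta''=\eta-\mathrm d\eta'-X\wedge v'$ vanishes for closed $X$, so it depends on $X$ only through $Y^1$. Thus $\omega=\mathrm d\eta''+Y^1\wedge v'$, as claimed.

*Step 2: nonlinear fields.* Enlarge the Cartan algebra by $e$ and the torsion $\tau$, with $\mathsf De=\tau$, $\mathsf D\tau=\mathsf Fe$ and $\iota_\delta\tau=\delta e$. Eq. (2) still holds.

In the radial gauge $x^\mu\mathsf A_\mu=0$, $x^\mu e^a_\mu=x^a$, the fields are determined by $z(0)$ and the closed forms $\mathrm de$, $\mathrm dz$, $\mathrm d\mathsf A$, which are otherwise arbitrary. Local forms are invariant polynomials in the Taylor coefficients of these closed forms, depending smoothly on $z(0)$. Give these coefficients *weights* $1,1,2$ respectively, and give the same weights to $\tau,\mathsf Dz,\mathsf F$. Then $\mathsf D$ raises the weight by one.

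Let $r$ be the lowest weight occurring in $\omega$ or $w$, and evaluate (9) on

$$
e=\mathrm dx+\epsilon e_1,\qquad z=z_0+\epsilon z_1,\qquad\mathsf A=\epsilon^2\mathsf A_1 ,
$$

with $z_0$ constant. Passing to the radial gauge about any point does not change $\mathrm de_1$, $\mathrm dz_1$, $\mathrm d\mathsf A_1$ at leading order. At order $\epsilon^r$ we therefore obtain the problem of Step 1 for the weight $r$ parts. Hence $w_r=0$ and $\omega_r=\mathrm d\eta_r+w_r'$.

The problem splits according to the degree of homogeneity under $e\to\lambda e$. At fixed homogeneity the number of derivatives is fixed, so the spaces in Step 1 are finite dimensional. By compactness of the group, $\eta_r$ and $w'_r$ can be chosen to depend linearly and equivariantly on $\omega_r$. They are then smooth in $z_0$, and define a local form and an element of the enlarged algebra.

Subtract $(\mathrm d\eta_r+w_r',\ \mathsf Dw_r')$ from $(\omega,w)$. This preserves (9), using (2) when $p=m$, and raises $r$. The weight is at most the number of derivatives, so the process ends. This proves the lemma with $w'$ in the enlarged algebra.

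*Step 3: removing the extra variables.* The derivation $\tau\mapsto e$ anticommutes with $\mathsf D$ to the number of factors $e$ and $\tau$, which $\mathsf D$ preserves. Since $w$ has no such factors, the part of $w'$ containing them is $\mathsf D$-closed, hence $\mathsf D$-exact. It can be absorbed into $\eta$.

Finally, suppose (9) holds for a connection $\mathsf A_0$ whose rotational part is built from the other fields. Introduce an independent rotational connection, so that $\mathsf A-\mathsf A_0$ is a local tensor. Adding the transgression form of $w$ to $\omega$ gives (9) for $\mathsf A$. Apply the result just proved and set $\mathsf A=\mathsf A_0$. ∎

We use Lemma 2 in two settings. On the base, $m=d-1$ and the group is $\Gamma\times U(1)$, with $a$ as the $U(1)$ connection. On spacetime, $m=d$, the group is $\Gamma$, the coframe is a rest frame of the fluid, and the matter is $(z,\phi)$. The ball of values of $\phi$ is equivariantly contractible, so cocycles can be chosen independent of $\phi$.

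*Hydrostatic sector.*—We now prove the theorem, with $\mathcal C_{\mathrm A}$ subtracted. By Lemma 1, eq. (7) is equivalent to

$$
\Phi\cdot\mathcal C+\Delta\simeq\nabla_\mu(\mathcal N\beta^\mu)+\mathcal P . \tag{11}
$$

The right side is a null Lagrangian, so (7) obeys the second law.

Conversely, let $\Phi\cdot\mathcal C+\Delta$ be a null Lagrangian with $\Delta\ge0$. Lemma 2 on spacetime gives

$$
\Phi\cdot\mathcal C+\Delta=\mathcal P_0+\mathrm dN,\qquad\mathcal P_0\in H^d_\Gamma(\mathcal U), \tag{12}
$$

with $N$ a local $(d-1)$-form. On hydrostatic configurations write $N=\sigma+\theta\wedge\omega$, where $\sigma$ and $\omega$ are local forms on the base. There $\Phi$ and $\mathcal P_0$ vanish, so (12) becomes

$$
\sqrt{-g}\,\Delta\,\mathrm d^{d-1}x=-\mathrm d\omega .
$$

Take the base to be a torus. The integral of the right side vanishes, so $\Delta\geq0$ forces $\Delta=0$ everywhere. Any finite set of Taylor coefficients $y$ occurs on a torus: interpolate between the Taylor polynomial and constant fields, in a ball so small that $z$ stays in $\mathcal U$ and $h$ stays positive. Hence $\Delta$ is non-hydrostatic, and $\mathrm d\omega=0$ identically.

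Lemma 2 on the base now gives $\omega=\mathcal Q+\mathrm d\eta$ with $\mathcal Q\in\mathcal H^{d-2}$. Extend $\sigma$ and $\eta$ to spacetime by Lemma 1(a). Up to a non-hydrostatic form,

$$
N=(\sigma+f\wedge\eta)+\theta\wedge\mathcal Q-\mathrm d(\theta\wedge\eta).
$$

On hydrostatic configurations the bracket is a top form on the base, so it corresponds to a vector $\mathcal N\beta^\mu$. Substituting in (12) gives (11), with $\mathcal P=\mathcal P_0+f\wedge\mathcal Q$. This proves (7).

For (i) we use a slowly varying background, as in [3]. Evaluate (11) on the fields $\psi(x)+st\,\delta\psi(x)$ and $s\phi(x)$, with $\delta\psi$ and $\phi$ compactly supported. Contract with $\beta$, keep the first order in $s$, and integrate over $t=0$. At this order every non-hydrostatic expression is independent of $t$ and compactly supported, so the terms hidden by "$\simeq$" integrate to zero. The term $\Delta$ drops out by Lemma 1(d). The connection $\hat\nabla$ differs from the Levi-Civita connection of $h(t)$ by a $t$-independent term of first order, whose transgression also integrates to zero. We are left with

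$$
\int\sqrt{-g}\,\Big[\tfrac12T^{\mu\nu}\delta g_{\mu\nu}+J^\mu\cdot(\delta A_\mu-D_\mu\phi)+K\cdot\phi\Big]=\delta\!\int\sqrt{-g}\,\mathcal N+\int\iota_\delta\mathcal P , \tag{13}
$$

where the integrals are over the base and the currents take their hydrostatic values. The right side is the variation of the equilibrium partition function.

Suppose two solutions differ by $\overline{\mathfrak D}\Phi$. The left sides of (13) then agree. By Lemma 2 on the base with $p=m$, the cocycle $\mathcal P-\mathcal P'$ is $\mathsf D$-exact, so it vanishes by our choice of representatives. It follows that $\sqrt{-g}\,(\mathcal N-\mathcal N')$ is a null Lagrangian.

By the same lemma, any null Lagrangian on the base is $\mathrm d\eta+w'$ with $w'$ a cocycle. It therefore extends to a closed form on spacetime, which gives $\nabla_\mu[(\mathcal N-\mathcal N')\beta^\mu]\simeq0$. Eq. (11) now yields $\Delta\simeq\Delta'$. Conversely, the three conditions in (i) give $\Phi\cdot(\mathcal C-\mathcal C')\simeq0$ by the same argument, and Lemma 1(c) applies.

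For (ii), if a local $N^\mu$ exists we may take $\mathcal P_0=0$ in (12), and $\mathcal P$ is unique by (i). Conversely, if $\mathcal P=f\wedge\mathcal Q$ then $\mathcal P=\mathrm d(\theta\wedge\mathcal Q)$, and (11) provides a local $N^\mu$. ∎

*Non-hydrostatic sector.*—So far all expressions had finitely many derivatives and $\Delta\ge0$ held exactly. In the derivative expansion they become formal power series in a microscopic length $\ell$, with local coefficients. Positivity then means that the first nonzero coefficient of $\Delta$ is positive, also when the field values and their derivatives are themselves series in $\ell$.

The theorem holds in this setting too. The proof is linear except at two points, so only these need checking. The torus argument shows successively that each coefficient of $\Delta$ is non-hydrostatic. For Lemma 1(d), suppose $\partial^I\Delta(y,0)=b\,\ell^k+\cdots$ with $b\ne0$. Taking that component $\Phi_I=-b\,\ell^{k+1}$ and all others zero gives $\Delta=-b^2\ell^{2k+1}+\cdots$, a contradiction.

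If the leading term of $\mathfrak D$ is a positive definite matrix $\mathfrak D_0$, one can solve $\mathfrak D=\Upsilon^\dagger\mathfrak D_0\Upsilon$ order by order and take $\Delta=\Upsilon\Phi\cdot\mathfrak D_0\Upsilon\Phi$. This is the known result that higher orders are unconstrained [3,4,5,7]. Our theorem does not need $\mathfrak D_0$ to be invertible. Without that assumption, the statement in [7] that non-negative eigenvalues of $\mathfrak D_0$ suffice is false. Even non-negative total entropy production at quadratic order is not enough, as we now show.

Take a non-anomalous $U(1)$ superfluid in $d\ge3$. For a covector $k$ with spatial part $\mathbf k$, set $k_1=u\cdot k$, $k_2=\zeta\cdot\mathbf k$ and $k_3^2=\zeta^2\mathbf k^2-k_2^2$, and consider

$$
T^{\mu\nu}=J^\mu=0,\quad K=M(\nabla)\phi,\quad M(k)=k_1^4k_2^2+k_1^2k_2^4+k_3^6-3k_1^2k_2^2k_3^2 . \tag{14}
$$

Here $\mathfrak D_0=0$. The polynomial $M$ is Motzkin's, which is non-negative but is not a sum of squares of polynomials in $k_1,k_2,k_3$ [17]. Around a homogeneous state, the total entropy production at quadratic order is $-\int\phi K\propto\int M(k)|\tilde\phi(k)|^2\ge0$.

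Suppose (14) obeyed the second law. Perturb a homogeneous state with $\zeta\neq0$ by a compactly supported $\phi$ alone. Then $\int\Delta=-\int\phi K$. The quadratic part of $\Delta$ is a non-negative quadratic form in finitely many derivatives of $\phi$, so it equals $\sum_j(Q_j(\partial)\phi)^2$. Hence $M(k)=\sum_j|Q_j(ik)|^2$. On a three-dimensional subspace where $k_1,k_2,k_3$ are linear coordinates, this contradicts Motzkin's result. For a series with $K=\ell^6M(\nabla)\phi$, the lower coefficients of $\Delta$ vanish successively on these configurations, being non-negative with zero integral, and the same contradiction follows. So (14) admits no entropy current.

## Classification

The theorem divides transport into six mutually distinct classes, understood with the equivalences in (i).

| Class | Data |
|---|---|
| $\mathrm A$ | fixed by the anomaly |
| $\mathrm H_S$ | scalars $\mathcal N$ on the base, modulo null Lagrangians |
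| $\mathrm H_V$ | $\mathcal P\in f\,\mathcal H^{d-2}$ |
| $\mathrm H_W$ | $\mathcal P\in H^d_\Gamma(\mathcal U)$ |
| $\overline{\mathrm D}$ | terms $\overline{\mathfrak D}\Phi$ with $\overline{\mathfrak D}$ skew-adjoint |
| $\mathrm D$ | non-hydrostatic $\Delta\ge0$, modulo $\simeq$ |

Class $\mathrm H_W$ consists of the Chern–Simons and Wess–Zumino terms of the partition function that do not involve $a$. Its form agrees with the known relation between gauged Wess–Zumino terms and equivariant cohomology [18]. It includes the four-dimensional $U(1)$ term whose entropy current is not gauge invariant [1,2]. Part (ii) shows that no term in this class has a covariant entropy current, so the class is absent if one is required.

Class $\mathrm H_V$ has a direct physical meaning. In (13), vary only $a$, by a closed one-form. Then $\delta g_{\mu\nu}=2\beta_{(\mu}\delta a_{\nu)}$ and $\delta A=\nu\,\delta a$, while $\mathcal N$ is unchanged. For every closed oriented hypersurface $\Sigma$ in the base we obtain

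$$
\oint_\Sigma\sqrt{-g}\,\big(\beta_\nu T^{\nu i}+\nu\cdot J^i\big)\,\mathrm d\Sigma_i=\oint_\Sigma\frac{\partial\mathcal P}{\partial f}. \tag{15}
$$

Apart from anomalies, only Class $\mathrm H_V$ carries a net heat current in equilibrium. In particular, no free energy density can cancel the heat current of the Skyrmion line in (6).

To compare with earlier work, let $\mathcal U$ be convex. It then contracts to a fixed point of $\Gamma$, and $\mathcal H$ is the ring $I(\Gamma)[f]$. For odd $d$, Classes $\mathrm H_V$ and $\mathrm H_W$ are empty. For even $d$, $\mathcal P$ is a polynomial in $f$, the Pontryagin forms and the invariant polynomials of $H$. When $H=G$, this proves that polynomials of the transcendental type used in [4,11] exhaust Class $\mathrm H_V$.

For a superfluid, [7] uses the invariant polynomials of $G$ instead. On the base, the hatted $G$ connection $A-\nu\theta$ differs from $\hat{\mathcal A}$ by the tensor $\zeta$. By transgression, a polynomial for $G$ is equivalent to its restriction to $H$, up to Classes $\mathrm H_S$ and $\overline{\mathrm D}$. The classification of [7] therefore misses the cokernel of the restriction $I(G)\to I(H)$, and counts its kernel twice. Solution (6) has $\mathcal P=-c\,f\wedge\mathrm d\hat{\mathcal A}$, and is missed because $SU(2)$ has no linear invariant. The numbers of independent constants in Class $\mathrm H_V$ for some patterns are:

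| $G\to H$ | $d=4$, imported | $d=4$, actual | $d=6$, imported | $d=6$, actual |
|---|---|---|---|---|
| $SU(2)\to U(1)$ | 1 | 2 | 3 | 4 |
| $SU(3)\to U(1)^2$ | 1 | 3 | 3 | 7 |
| $SU(3)^2\to SU(3)$ | 1 | 1 | 4 | 3 |
| $SU(2)\to1$ | 1 | 1 | 3 | 2 |

In $d=4$ with $H$ connected, the number is one plus the dimension of the centre of $H$.

A non-convex $\mathcal U$ can give further solutions. If $\mathcal U$ retracts equivariantly onto the orbit of a state with stabilizer $\Gamma_0$, then $\mathcal H=I(\Gamma_0)[f]$. For a $U(1)$ superfluid in $d=4$ whose coefficients are defined only at nonzero counterflow, $\Gamma_0=SO(2)$. There is then an extra constant, multiplying $f$ times the Euler form of the plane orthogonal to $u$ and $\zeta$. A normal $SU(2)$ fluid defined only for $\mu\ne0$ likewise has an extra constant, from the $U(1)$ that fixes $\mu$.

Lemma 2 on spacetime also classifies the identically conserved entropy currents, Class C of [4]. Modulo divergences of local antisymmetric tensors, they form $H_\Gamma^{d-1}(\mathcal U)$. For convex $\mathcal U$ they are characteristic forms in odd $d$, such as the Euler and Chern currents of [4,19].

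## Outlook

We have solved the offshell second law for every breaking pattern of a compact internal symmetry. Apart from anomalies, the hydrostatic currents are fixed by a free energy density and a class in $\mathcal H^d$. The remaining transport is given by a skew-adjoint operator and a non-negative entropy production. As in [7], the conservation laws can afterwards be used to remove redundant non-hydrostatic terms. By (13), this affects neither $\mathcal N$ nor $\mathcal P$.

The second law leaves the constants in $\mathcal P$ free. Microscopic input can restrict them, as happens in ordinary fluids through their relation to gravitational anomalies [11]. We have not constructed a microscopic theory with $c\ne0$ in (6). It would be useful to know which of the new constants survive CPT, invariance under large gauge transformations and anomaly matching.

Lemma 2 allows any compact group of frame rotations. It should therefore also apply to Galilean superfluids and to phases with broken rotational symmetry, once their independent data have been identified as in Lemma 1.
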